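\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{discussion}[thm]{}
\newtheorem*{structure}{Structure of the article and outline of the proof}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\def\phi{\varphi}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\CB{\mathcal{CB}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
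\DeclareMathOperator{\im}{Im}

\title[Shrinking ray arcs and topological models]{Shrinking ray arcs and topological models for transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an entire function with bounded singular set whose disjoint type rescalings have Cantor bouquet Julia sets; this holds, for example, if $f$ has finite order. Pardo-Sim\'on showed that $f|_{J(f)}$ is a quotient of a model built from two copies of the bouquet, provided that $f$ is \emph{strongly postcritically separated}. We determine exactly when the natural semiconjugacy from this model exists: it does so if and only if small unbranched pieces of dynamic rays shrink under pullback. The condition is local, it requires no rate of shrinking, and nothing further is assumed about the singular values, their orbits or the local degrees of $f$. In particular, the separation condition in Pardo-Sim\'on's theorems can be removed. The criterion also applies to maps with infinitely many singular values in the Julia set, and to $2+\sinh(z)/z$, all of whose rays land although its asymptotic value escapes.
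\end{abstract}

\maketitle

\section{Introduction}

If a polynomial of degree $d\geq 2$ has connected Julia set, then its basin of infinity is parametrized by a conformal conjugacy with $z\mapsto z^d$. This conjugacy extends continuously to the unit circle exactly when the Julia set is locally connected; see \cite{Milnor}. Thus a local condition, which does not mention critical points, decides whether the conjugacy at infinity yields a model for the dynamics on the Julia set. We prove a theorem of this kind for transcendental entire functions, including those with unbounded singular orbits.

For a transcendental entire function $f$, let $S(f)$ be the closure of the set of its critical and finite asymptotic values, let $P(f)$ be the closure of the forward orbit of $S(f)$, and let $I(f)=\{z: f^n(z)\to\infty\}$. The \emph{Eremenko--Lyubich class} $\B$ consists of those $f$ for which $S(f)$ is bounded. We use the notion of ray from \cite{RRRS,PS}.

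\begin{defn}[Dynamic rays]
A curve $\gamma\colon[t_*,\infty)\to I(f)$ is a \emph{ray tail} if every curve $f^n\circ\gamma$, $n\geq0$, is injective and tends to infinity, and $f^n\to\infty$ uniformly on $\gamma$. A \emph{dynamic ray} is a maximal curve $\gamma\colon(0,\infty)\to I(f)$ all of whose restrictions $\gamma|_{[t,\infty)}$ are ray tails. It \emph{lands} if $\gamma(t)$ has a limit in $\C$ as $t\to0$.
\end{defn}

If $f\in\B$ and $\lambda\neq0$ is small, then $g(z)=f(\lambda z)$ is of \emph{disjoint type}: its Fatou set is connected and compactly contains $P(g)$. This map takes the place of $z^d$. Rempe \cite{Rigidity} constructed a homeomorphism $\theta$ of the plane that conjugates $g$ to $f$ on
\[J_R(g)=\{z: |g^n(z)|\geq R\text{ for all }n\geq0\}\]
for large $R$. He also showed that this conjugacy extends to a semiconjugacy $J(g)\to J(f)$ when $f$ is hyperbolic. This was generalized to subhyperbolic maps by Mihaljevi\'c-Brandt \cite{MB}, and to geometrically finite maps by Alhamed, Rempe and Sixsmith \cite{ARS}, who call postsingularly bounded maps with such a semiconjugacy \emph{docile}; see also \cite[\S8.8]{BR}. Both generalizations assume \emph{bounded criticality} on $J(f)$: there are no asymptotic values in $J(f)$, and the local degree of $f$ is bounded on $J(f)$.

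Unbounded postsingular sets were first treated by Pardo-Sim\'on \cite{PS}, whose work is our starting point. She considers the class $\CB$ of those $f\in\B$ for which $J(g)$ is a Cantor bouquet. It contains all finite compositions of finite order maps in $\B$ \cite{BJR,PSCB}. Rays split at escaping critical points, and so her model is the map $\tilde g(z,\ast)=(g(z),\ast)$ on a doubled bouquet $J(g)_\pm=J(g)\times\{-,+\}$, whose topology is recalled in \S\ref{sec_model}. The map that she constructs has the following properties.

\begin{defn}[Canonical semiconjugacy]
A \emph{canonical semiconjugacy} for $f\in\CB$ is a continuous surjection $\phi\colon J(g)_\pm\to J(f)$ such that $f\circ\phi=\phi\circ\tilde g$, $\phi(z,\ast)\to\infty$ as $z\to\infty$, and $\phi(z,\ast)=\theta(z)$ for all $z\in J_R(g)$ when $R$ is large.
\end{defn}

Her main theorem \cite[Theorem 1.4]{PS} provides such a map when $f\in\CB$ is \emph{strongly postcritically separated} in the sense of \cite{PSorb}. This means that $P(f)\cap F(f)$ is compact, $f$ has bounded criticality on $J(f)$, orbits in $J(f)$ contain boundedly many critical points, and $P(f)\cap J(f)$ is a discrete set whose distinct points satisfy
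\begin{equation}\label{eq_sep}
|z-w|\geq\epsilon\max\{|z|,|w|\}
\end{equation}
for some $\epsilon>0$. These conditions are used to build an expanding orbifold metric. The simplest consequence of our work is that \eqref{eq_sep} can be deleted from \cite[Theorems 1.2 and 1.3]{PS}.

\begin{thm}[Escaping critical values, without separation]\label{thm_first}
Let $f$ be a finite composition of finite order maps in $\B$, with bounded criticality on $J(f)$. If $S(f)$ is a finite subset of $I(f)$, then $f$ has a canonical semiconjugacy, all its dynamic rays land, and $J(f)$ is the union of the rays and their landing points.
\end{thm}

Our main result replaces all of the hypotheses on singular values by one condition, which is necessary as well as sufficient. We write $\diam^\#$ for spherical diameter.

\begin{defn}[Ray arcs, shrinking]\label{def_shrink}
A \emph{ray arc} is a compact arc on which all iterates of $f$ are injective and $f^n\to\infty$ uniformly. It is \emph{regular} if it contains no critical point of any iterate. We say that $f$ \emph{shrinks} a family $\A$ of ray arcs \emph{at} $z$ if $z$ has a neighbourhood $U$ such that
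\begin{equation}\label{eq_shrink}
\sup\{\diam^\#\alpha:\alpha\in\A,\ f^n(\alpha)\subset U\}\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}
If this holds at every $z\in J(f)$, then $f$ \emph{shrinks} $\A$.
\end{defn}

\begin{thm}[Criterion for the semiconjugacy]\label{thm_main}
A map $f\in\CB$ has a canonical semiconjugacy $\phi$ if and only if it shrinks regular ray arcs.

In this case $\phi$ is unique, $\phi^{-1}(I(f))=I(g)\times\{-,+\}$, and $\phi$ maps each of the two copies of every hair of $J(g)$ bijectively onto a dynamic ray together with its landing point. In particular, every point of $J(f)$ lies on a dynamic ray or is the landing point of one.

If $f$ shrinks all ray arcs, then every dynamic ray of $f$ lands.
\end{thm}

No rate is required in \eqref{eq_shrink}, and neither $U$ nor the convergence has to be uniform in $z$. The rays given by $\phi$ turn to the same side whenever they split. The last sentence of the theorem covers the other rays too. We do not know whether its hypothesis can be weakened to regular arcs, but it holds in all of our applications.

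To recover the theorem of \cite{PS}, we verify the criterion under a variant of the non-recurrence condition of Rempe and van Strien \cite[Definition 2.6]{RvS}. Call $v\in S(f)$ \emph{controlled} if there are a disc $D\ni v$ and a number $d_0$ with the following property: every component of $f^{-1}(D)$ is mapped properly onto $D$ with degree at most $d_0$, and with degree one if it meets $\bigcup_{n\geq0}f^n(S(f)\cap D)$. Recall also that $f$ is \emph{semihyperbolic} if every point of $J(f)$ lies in a disc $D$ such that the components of all sets $f^{-n}(D)$ are mapped properly onto $D$, with uniformly bounded degree.

\begin{thm}[Sufficient conditions]\label{thm_controlled}
Let $f\in\CB$. Suppose that $f$ is semihyperbolic, or that every singular value in $J(f)$ is controlled and no singular value lies in a wandering domain. Then $f$ shrinks all ray arcs, and so all conclusions of Theorem~\ref{thm_main} hold.
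\end{thm}

Strongly postcritically separated maps satisfy the second hypothesis; see Observation~\ref{obs_sps}. That hypothesis also allows parabolic cycles, infinitely many singular values in $J(f)$, and singular orbits that are neither bounded nor escaping.

Exponential maps with escaping singular value have non-landing rays \cite{Nonlanding}, and one might expect asymptotic values to be the exact obstruction to a model; compare \cite[Appendix A]{Nonlanding}. The two directions of Theorem~\ref{thm_main} show that this fails both ways.

\begin{thm}[The role of asymptotic values]\label{thm_examples}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $f(z)=2+\sinh(z)/z$, whose asymptotic value $2$ escapes, has a canonical semiconjugacy, and all its dynamic rays land.
\item There is a map $f\in\B$ of finite order, with no finite asymptotic values and with $S(f)\subset\{1,2,3\}\subset I(f)$, that has no canonical semiconjugacy.
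\end{enumerate}
\end{thm}

By (b), the bound on local degrees cannot simply be deleted from Theorem~\ref{thm_first}.

\begin{structure}
We use no expanding metric on $J(f)$. Instead, we cut rays into \emph{pieces}, which are pullbacks of small ray arcs, and count them.
\begin{itemize}
\item[\S2.] We recall the model, and single out countably many exceptional hairs, away from which rays do not split.
\item[\S3.] We establish the basic properties of pieces. Without bounded criticality, pieces near infinity can be arbitrarily long in the cylindrical metric. This is the main difficulty, and Lemma~\ref{lem_long} is the tool that deals with it.
\item[\S4.] We prove that the part of a ray not described by $\theta$ consists of a bounded number of pieces. Each pullback adds boundedly many pieces, while old pieces shrink and can be merged. A charging argument shows that they cannot avoid merging by staying near infinity.
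\item[\S5.] We define $\phi$ on the non-exceptional hairs by lifting, extend it by one-sided limits, and prove the converse.
\item[\S6.] We prove Theorems~\ref{thm_controlled} and~\ref{thm_first}.
\item[\S7.] We prove Theorem~\ref{thm_examples}.
\end{itemize}
\end{structure}

\subsection*{Basic notation}
The Fatou and Julia sets are $F(f)$ and $J(f)$. The disc of radius $r$ about $z$ is $D(z,r)$, and $\D_r=D(0,r)$. If $\Delta=D(z,r)$, then $t\Delta=D(z,tr)$. A \emph{lift} of an arc $\beta$ under $f^n$ is an arc that $f^n$ maps homeomorphically onto $\beta$. We use the following standard facts; see \cite{EL,Bergweiler} for the first two.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $f\in\B$, then $I(f)\subset J(f)$.
\item\label{F2} If an open set $U$ meets $J(f)$, and a compact set $A$ omits the exceptional point of $f$ (there is at most one), then $f^n(U)\supset A$ for all large $n$.
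\item\label{F3} A path can be lifted under $f^n$ from any preimage of its initial point. The lift can be continued to the end unless it tends to infinity.
\item\label{F4} If $n$ is fixed and $C_k$ are uniformly bounded continua with $\diam f^n(C_k)\to0$, then $\diam C_k\to0$. Indeed, $f^n$ is constant on any Hausdorff limit of the $C_k$.
\end{enumerate}

\section{Cantor bouquets and the model space}\label{sec_model}

Fix $f\in\CB$.

\begin{discussion}[Logarithmic branches]
By \cite[\S2]{EL}, there is $R_0>1$ with $S(f)\cup\{f(0)\}\subset\D_{R_0}$ such that the following holds on $\mathbb H=\{\re\zeta>\log R_0\}$. Whenever $f(e^\omega)=e^\zeta$ with $\zeta\in\mathbb H$, there is a holomorphic map $G\colon\mathbb H\to\C$ with
\[G(\zeta)=\omega,\qquad f\circ\exp\circ\, G=\exp,\qquad |G'|\leq1/2.\]
We call $G$ a \emph{logarithmic branch}. For an arc $\alpha\subset\C\setminus\{0\}$, let $\|\alpha\|$ be the Euclidean diameter of its image under a continuous logarithm. Then
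\begin{equation}\label{eq_half}
\|\alpha\|\leq\tfrac12\|f(\alpha)\|\quad\text{if $f$ maps $\alpha$ injectively into }\C\setminus\overline\D_{R_0}.
\end{equation}
Let $d$ be the distance of the complete metric $|dz|/\max\{|z|,R_0\}$. We have $\diam_d\alpha\leq\|\alpha\|$, with equality if $\alpha$ lies outside $\D_{e^2R_0}$ and $\diam_d\alpha\leq1$. Hence ray arcs satisfy
\begin{equation}\label{eq_halfd}
\diam_d\alpha\leq\tfrac12\diam_df(\alpha)\quad\text{if }f(\alpha)\cap\D_{e^2R_0}=\emptyset\text{ and }\diam_df(\alpha)\leq1.
\end{equation}
\end{discussion}

\begin{discussion}[The model space]
Let $g(z)=f(\lambda z)$, with $\lambda\ne0$ so small that $g(\overline\D_{R_0})\subset\D_{R_0}$. Then $J(g)$ is the set of points whose orbits avoid $\overline\D_{R_0}$, and \eqref{eq_half} holds for $g$ too. That $J(g)$ is a Cantor bouquet means that some homeomorphism $\psi=(\tau,y)\colon\C\to\R^2$ maps it onto a \emph{straight brush} $B$ \cite{AO}. We need the following properties of $B$. It is closed, and it is a union of half-lines $[t_y,\infty)\times\{y\}$ with $t_y\geq0$ and $y$ irrational. Each endpoint $(t_y,y)$ is a limit of other endpoints, both from above and from below.

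The corresponding subsets of $J(g)$ are its \emph{hairs}. We order each hair by $\tau$ and use interval notation on it. The map $g$ sends each hair bijectively, and hence increasingly, onto a hair \cite[Observation 3.2]{PS}.

Order $(\R\setminus\mathbb Q)\times\{-,+\}$ lexicographically, with $-<+$. The topology of $J(g)_\pm$ defined in \cite[\S5]{PS} is first countable, and $(z_k,\ast_k)\to(z,+)$ if and only if
\[z_k\to z\quad\text{and}\quad(y(z_k),\ast_k)\geq(y(z),+)\text{ for all large }k.\]
Convergence to $(z,-)$ is symmetric. It follows that every sequence $(z_k,\ast_k)$ with $(z_k)$ bounded has a convergent subsequence. The map $\tilde g$ is continuous \cite[Proposition 5.7]{PS}.
\end{discussion}

The next result is \cite[Theorem 1.1 and \S3]{Rigidity}; see also \cite[Theorem 2.1]{ARS}.

\begin{thm}[Conjugacy near infinity]\label{thm_rempe}
There are a homeomorphism $\theta\colon\C\to\C$ and $R,R'>0$ such that $\theta\circ g=f\circ\theta$ on $J_R(g)$ and $\theta(J_R(g))\supset J_{R'}(f)$.
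\end{thm}

A \emph{box} is a set $Q=\psi^{-1}((-T,T)^2)$ with $T\in\N$. A hair that meets a box does so in an initial segment. The subarcs of hairs contained in a given bounded set form an equicontinuous family away from $0$, so $\|\cdot\|$ is bounded on them. The following construction is taken from \cite{PSCB}; we prove the version that we need.

\begin{lemma}[Retractions]\label{lem_retract}
Let $Q$ be a box, and set
\[X_n=\{z\in J(g):g^m(z)\notin Q\text{ for all }m\geq n\}.\]
For $z\in J(g)$, the set $[z,\infty)\cap X_n$ has the form $[r_n(z),\infty)$. Each map $r_n$ is continuous, and $r_n(z)\to z$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $w\in J(g)$, let $p(w)$ be the first point of $[w,\infty)$ outside $Q$. Since no hair has $|y|=T$, the map $p$ is continuous. Let $p_m(z)$ be the point on the hair of $z$ with $g^m(p_m(z))=p(g^m(z))$. As $g^m$ is a covering over $\C\setminus\overline\D_{R_0}$, path lifting shows that $p_m$ is continuous. By \eqref{eq_half}, $\|[z,p_m(z)]\|=O(2^{-m})$ uniformly in $z$. Hence $\tau\circ p_m\geq\tau$ converges locally uniformly to $\tau$. So $r_n(z)=\sup_{m\geq n}p_m(z)$ exists and has the stated properties.
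\end{proof}

Since the box is arbitrary, every hair has an unbounded subinterval in each set $J_R(g)$, and $g^n\to\infty$ uniformly on $[z,\infty)$ whenever $z$ is not an endpoint.

From now on, fix a box $Q$ so large that the conjugacy holds on $X_0$ and that
\[Y:=\theta(X_0)\]
is disjoint from $\overline\D_{R_0}$. The set $Y$ is closed. Its components, which we also call hairs, are the sets $\theta(H\cap X_0)$ with $H$ a hair of $J(g)$. The map $f$ sends each of them injectively into another one, and has no critical points in $Y$. By Theorem~\ref{thm_rempe}, $J_R(f)\subset Y$ for large $R$. Consequently, every ray arc or ray tail is mapped into a hair of $Y$ by all large iterates, and every ray tail has a final segment in $Y$.

\begin{discussion}[Classes and generic hairs]
Call $z,w\in I(f)$ equivalent if $f^m(z)$ and $f^n(w)$ lie on the same hair of $Y$ for some $m,n\geq0$. The equivalence classes, simply called \emph{classes}, are completely invariant, and each ray arc or dynamic ray lies in one class. A hair $H$ of $J(g)$ determines the class of the escaping points of $\theta(H\cap X_0)$. Two hairs $H,H'$ determine the same class only if $g^m(H)=g^n(H')$ for some $m,n$, so each class comes from countably many hairs.

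We call the classes that contain a critical point \emph{exceptional}. If there is none, we declare one arbitrary class to be exceptional. The other classes, and the hairs that determine them, are \emph{generic}. All but countably many hairs are generic, and ray arcs in generic classes are regular. Let $\mathcal D$ be the union of the generic hairs without their endpoints. Note that $g(\mathcal D)\subset\mathcal D$.
\end{discussion}

\begin{lemma}[Density]\label{lem_dense}
The set $\mathcal D\times\{-,+\}$ is dense in $J(g)_\pm$.
\end{lemma}

\begin{proof}
Let $(t,y)\in B$ and $\epsilon>0$. The heights $y'\in(y,y+\epsilon)$ of hairs with $t_{y'}<t+\epsilon$ form a non-empty set without isolated points. Its closure in $\R$ is uncountable, and each $y'$ in the closure satisfies $(t+\epsilon,y')\in B$ because $B$ is closed. So $(t+2\epsilon,y')\in\psi(\mathcal D)$ for some $y'\in(y,y+\epsilon]$. The same argument applies below $y$.
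\end{proof}

\section{Pieces of rays}\label{sec_pieces}

\begin{discussion}[Standing assumptions]\label{standing}
In this section and the next, $\E\subsetneq I(f)$ is a union of classes, $\A$ is the family of all ray arcs in $\E$, and \emph{$f$ shrinks $\A$}. The family $\A$ is closed under taking subarcs, images and lifts.

Choose a ray tail in $Y\setminus\E$. Join $0$ by a straight segment to a point of least modulus on this tail, and continue along the tail to infinity. This gives a simple curve $\delta$. Let $L$ be a branch of the logarithm on $\C\setminus\delta$, with image $\Omega$. The domain $\Omega$ is bounded by two logarithms of $\delta$ and is disjoint from its translates by non-zero multiples of $2\pi i$. In particular,
\begin{equation}\label{eq_strip}
\im\zeta\text{ is bounded on }\Omega\cap\{\re\zeta\leq c\},\text{ for every }c.
\end{equation}

Let $Q'$ be a box containing $g(\overline Q)$. Fix $R_1\geq e^2R_0$ such that $\D_{R_1}$ contains $\theta(\overline{Q'})$ and the straight part of $\delta$, and put $K=\overline\D_{R_1}$. Then $\D_{R_1}$ meets $J(f)$, and $L$ is defined and continuous on $\E\setminus\D_{R_1}$. By \eqref{eq_strip}, on this set $|L(z)|\to\infty$ if and only if $z\to\infty$.

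Cover $K\cap J(f)$ by a finite collection $\mathcal U$ of open sets satisfying \eqref{eq_shrink}. Choose $\rho\in(0,1]$ so that every set of $d$-diameter at most $\rho$ that meets $K\cap J(f)$ lies in a member of $\mathcal U$.
\end{discussion}

\begin{defn}[Pieces]
An arc is \emph{small} if its $d$-diameter is at most $\rho$. An arc $\alpha\in\A$ is an \emph{$n$-piece} if $f^m(\alpha)$ is small for some $m\geq n$. A \emph{piece} is a $0$-piece.
\end{defn}

Subarcs of pieces are pieces, and a lift of a piece under $f^n$ is an $n$-piece.

\begin{lemma}[Properties of pieces]\label{lem_pieces}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{pa} For each $R$ there is $R'$ such that every piece meeting $\overline\D_R$ lies in $\D_{R'}$.
\item\label{pb} The supremum $\epsilon_n$ of the spherical diameters of $n$-pieces tends to $0$.
\item\label{pc} For each $\epsilon>0$ there is $R$ such that, if a piece is not contained in $\D_R$, then all its lifts under $f^n$, $n\geq0$, have spherical diameter less than $\epsilon$.
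\item\label{pd} Every arc in $\A$ has a lift under $f^n$ starting at any given preimage of its initial point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_n$ be the supremum of $\diam^\#\alpha$ over those $\alpha\in\A$ for which $f^m(\alpha)$ lies in a member of $\mathcal U$ for some $m\geq n$. Then $\eta_n\to0$. Suppose that $\alpha\in\A$ and $f^n(\alpha)$ is small. Let $m\leq n$ be maximal such that $f^m(\alpha)$ meets $K$, with $m=0$ if there is no such index. By \eqref{eq_halfd},
\begin{equation}\label{eq_lastvisit}
\diam_df^m(\alpha)\leq2^{m-n}\rho.
\end{equation}
So either $m=0$ and $\alpha$ is small, or $f^m(\alpha)$ lies in a member of $\mathcal U$.

For small arcs, \ref{pa} is clear. For the others, enlarge $R$ so that $\partial\D_R$ omits the exceptional point. By \ref{F2}, there is $k$ such that $f^k(\D_{R_1})\supset\partial\D_R$ and $\eta_k$ is less than the spherical distance between $\partial\D_{R_1}$ and $\partial\D_{2R_1}$. Choose $R'>R$ with $f^k(\overline\D_{2R_1})\subset\D_{R'}$. Suppose that $\alpha$ has a subarc from $\partial\D_R$ to $\partial\D_{R'}$, and lift it under $f^k$ starting in $\D_{R_1}$. By \ref{F3}, the lift reaches $\partial\D_{2R_1}$. We obtain an arc in $\A$ of spherical diameter greater than $\eta_k$ that $f^{k+m}$ maps into a member of $\mathcal U$. This contradiction proves \ref{pa}.

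If \ref{pb} fails, then there are $\alpha_k\in\A$ and $n_k\to\infty$ such that $f^{n_k}(\alpha_k)$ is small and $\diam^\#\alpha_k\geq\epsilon>0$. These arcs meet a fixed disc, so they are uniformly bounded by \ref{pa}. The corresponding indices $m_k$ are bounded, since $\eta_m\to0$. Now \eqref{eq_lastvisit} contradicts \ref{F4}.

In \ref{pc}, all but finitely many $n$ are covered by \ref{pb}. By \ref{pa}, a piece that leaves a sufficiently large disc lies in any prescribed neighbourhood of infinity. Then so do its lifts under the remaining iterates.

For \ref{pd}, cut the arc into small arcs and lift them one after the other. All partial lifts of a small arc are pieces, so they remain bounded by \ref{pa}, and \ref{F3} applies.
\end{proof}

We have no bound on $\|E\|$ for pieces $E$. The next lemma says that, nonetheless, a piece cannot be so long that its lift under a nearby branch extends well beyond the place where the piece begins. A \emph{$c$-pair} consists of oriented arcs $\Gamma,\Gamma'\in\A$, both disjoint from $K$, such that $f$ maps $\Gamma'$ onto $\Gamma$ preserving orientation and $|L|\leq c$ at both initial points. For such a pair, the logarithmic branch $G$ with $G\circ L\circ f=L$ on $\Gamma'$ satisfies
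\begin{equation}\label{eq_G}
|G(\zeta)|\leq\tfrac12|\zeta|+\tfrac32c\qquad(\zeta\in\mathbb H).
\end{equation}

\begin{lemma}[Long pieces are shortened]\label{lem_long}
For each $c$ there is $x_0$ such that the following holds for all $x\geq x_0$. Let $(\Gamma,\Gamma')$ be a $c$-pair, let $E\subset\Gamma$ be a piece, and let $E'\subset\Gamma'$ be its lift. Suppose that $|L|\leq2x$ on $\Gamma$ up to the first point of $E$, and that $|L|\geq x$ somewhere on $E$. Then $|L|<4x$ on $E'$. In particular, $\|E'\|\leq8x$.
\end{lemma}

\begin{proof}
Let $b$ bound $|\im\zeta|$ on $\Omega\cap\{\re\zeta\leq c\}$, and fix $h\in2\pi\N$ with $h>2b$. Let $x>\max\{2c,h\}$, and suppose that $|L|\geq4x$ somewhere on $E'$.

We first show that $\dist(L(E),L(E'))\leq2h$, by a separation argument in the spirit of \cite{Question}. By \eqref{eq_G}, we have $|L|\geq4x$ somewhere on $E$, and $|L|\leq2x$ on $\Gamma'$ up to the first point of $E'$. Stop the arcs $L(\Gamma)$ and $L(\Gamma')$ at their first points $e$ and $e'$ of modulus $4x$, and call the resulting arcs $p$ and $p'$. The points of $p$ and $p'$ of modulus greater than $2x$ belong to $L(E)$ and $L(E')$, respectively. Since $4x>b+c$, the real parts of $e$ and $e'$ exceed $c$.

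Let $\Lambda$ consist of $p$, the horizontal half-line going left from its initial point, and the radial half-line from $e$ to infinity. The arcs $p'\pm ih$ miss $p$, because they lie in translates of $\Omega$. They miss the horizontal half-line because $h>2b$. The horizontal half-lines going left from their initial points miss $\Lambda$, and run above and below its horizontal part. So $\Lambda$ separates these two initial points.

If one of the arcs $p'\pm ih$ meets the radial half-line, then it does so within distance $h$ of $e$. This gives a point of $L(E')$ within distance $2h$ of $e$. Otherwise $\Lambda$ separates $e'+ih$ from $e'-ih$. The vertical segment between them then meets $p$, necessarily in $L(E)$, or meets the radial half-line within distance $h$ of $e$. In every case the asserted bound follows.

Let $Z$ be the continuum formed by $L(E)$, $L(E')=G(L(E))$ and a segment of length at most $2h$ joining them. Put $c'=3c+2$. By \eqref{eq_G},
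\[|G(\zeta)|\leq|\zeta|-1\qquad\text{whenever }\re\zeta>c'.\]
Hence there is a least $k\geq0$ such that $G^k(Z)$ meets $\{\re\zeta\leq c'\}$. As $x\to\infty$, the piece $E$ tends uniformly to infinity, by Lemma~\ref{lem_pieces}\ref{pa}. Since iterates of $f$ are bounded on bounded sets, it follows that $k\to\infty$, uniformly in all choices made. For $\zeta\in L(E)$, the point $G^k(\zeta)$ lies in $G^{k-1}(Z)$, so its real part exceeds $c'$. Thus $G^k(\zeta)$ and $G^{k+1}(\zeta)$ are points of $G^k(Z)$ at distance at least $1$, and $G^k(Z)$ meets the line $\{\re\zeta=c'\}$. Therefore $\diam^\#\exp(G^k(Z))$ has a positive lower bound depending only on $c$.

On the other hand, $\exp(G^k(Z))$ is the connected union of two iterated lifts of $E$ and a curve of $d$-length at most $2^{1-k}h$. By Lemma~\ref{lem_pieces}\ref{pc}, its spherical diameter tends to $0$ as $x\to\infty$. This is a contradiction for large $x$.
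\end{proof}

\section{Counting pieces}\label{sec_count}

For $A\in\A$, let $\nu(A)$ be the least number of pieces into which $A$ can be cut. For a point, put $\nu=0$. The following is our main estimate.

\begin{prop}[Uniform bound]\label{prop_count}
For each $C\in\N$ there is $\nu_0$ with the following property. Let $A_0$ be a point, and let $A_1,\dots,A_m$ be points or arcs in $\A$. Suppose that each $A_j$, $j\geq1$, is the concatenation of a lift $A_j'$ of $A_{j-1}$ under $f$ and of at most $C$ small arcs contained in $K$. Then $\nu(A_j)\leq\nu_0$ for all $j$.
\end{prop}

\begin{proof}
Write $\nu_j=\nu(A_j)$, and call the time $j$ \emph{active} if $A_j$ meets $K$. Then $\nu_j\leq\nu_{j-1}+C$ at active times, and $\nu_j\leq\nu_{j-1}$ at other times. All constants below are independent of the sequence $(A_j)$.

\begin{Claim}
There is $R_3$ with the following property. If $(j_0,j_1]$ contains exactly $n\geq1$ active times and $\nu_{j_0}\leq Cn$, then $A_j\subset\D_{R_3}$ for some $j\in(j_0,j_1]$.
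\end{Claim}

We first deduce the proposition. Choose $n_1$ so that all arcs in $\D_{R_3}$ of spherical diameter at most $4\epsilon_{n_1}$ are small. Let $\nu^*=\nu_{j_1}$ be the maximum of the $\nu_j$. Let $j_0\leq j_1$ be maximal such that $j_0=0$ or $A_{j_0}\subset\D_{R_3}$. Then
\[\nu_{j_0}\leq\nu^*/4+1+Cn_1.\]
This is clear if $j_0<n_1$. Otherwise $A_{j_0}$ consists of at most $Cn_1$ pieces and a lift of $A_{j_0-n_1}$ under $f^{n_1}$. That lift can be cut into at most $\nu^*$ arcs that are $n_1$-pieces, and any four consecutive ones form a small arc.

Suppose that $\nu^*>4(1+Cn_1)$. Then $\nu_{j_0}<\nu^*/2$, so the number $n$ of active times in $(j_0,j_1]$ satisfies $Cn\geq\nu^*-\nu_{j_0}>\nu_{j_0}$. The claim now contradicts the choice of $j_0$. So we can take $\nu_0=4(1+Cn_1)$.

\begin{subproof}
Suppose that $A_j\not\subset\D_{R_3}$ for all $j\in(j_0,j_1]$. We obtain a contradiction when $R_3$ is large; it is chosen in Step 3.

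\smallskip\noindent\emph{Step 1: on average, few pieces meet $K$.}
We define subdivisions $\mathcal P_j$ of $A_j$ into pieces, for $j_0\leq j\leq j_1$. Let $\mathcal P_{j_0}$ have $\nu_{j_0}$ members. To obtain $\mathcal P_j$, lift $\mathcal P_{j-1}$ to $A_j'$ and add the new small arcs. Then, as long as two adjacent members have a small union, replace them by this union.

A \emph{lineage} starts with a member of $\mathcal P_{j_0}$, an added arc, or the result of a merger. It consists of that arc and its successive lifts, until it takes part in a merger. At most $\nu_{j_0}+Cn\leq2Cn$ lineages start in the first two ways. Each merger reduces the number of members by one, so there are at most $4Cn$ lineages in total.

Choose $n_0\geq1$ so that every arc that meets $K$ and has spherical diameter at most $2\epsilon_{n_0}$ is small. Call a member of $\mathcal P_j$ \emph{young} if its lineage started after time $j-n_0$. The other members are $n_0$-pieces. So a member that meets $K$ is young, is adjacent to a young one, or is the only member; otherwise a further merger would be possible. Let $N_j$ be the number of members of $\mathcal P_j$ that meet $K$. Each lineage is young at no more than $n_0$ times, and $N_j=0$ unless $j$ is active. Hence
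\begin{equation}\label{eq_average}
\sum_{j=j_0}^{j_1}N_j\leq3n_0\cdot4Cn+(n+1)\leq C_1n,\qquad C_1:=12Cn_0+2.
\end{equation}
Call an active time $j\in(j_0,j_1]$ \emph{good} if $N_{j-1}\leq2C_1$. By \eqref{eq_average}, there are at least $n/2$ good times.

A \emph{flight} is a maximal sequence of consecutive terms of a lineage that belong to the subdivisions $\mathcal P_j$ and are disjoint from $K$. By \eqref{eq_average}, there are at most $4Cn+C_1n\leq2C_1n$ flights. By \eqref{eq_half}, the size $\|\cdot\|$ is at least halved at each step of a flight.

\smallskip\noindent\emph{Step 2: each good time provides a $c$-pair.}
Let $j$ be good. Then $A_j'$ has a subarc $\beta$ from $K$ to $\partial\D_{R_3}$. Take the members of $\mathcal P_{j-1}$ that meet $K$, lift them to $A_j'$, and list their non-empty intersections with $\beta$ in order as $E_1,\dots,E_q$. Here $q\leq2C_1$.

Consider a non-degenerate gap in $\beta$ before $E_1$, or between $E_i$ and $E_{i+1}$. The image of its closure lies outside $\D_{R_1}$. Each endpoint of this image lies in $f(K)$ or in a piece that meets $K$. By Lemma~\ref{lem_pieces}\ref{pa} and \eqref{eq_strip}, $L$ is bounded at these endpoints. Applying a logarithmic branch, we see that the values of $\log|z|$ at the two ends of the gap differ by at most a constant.

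Start in $K$, and apply this bound and Lemma~\ref{lem_pieces}\ref{pa} alternately, at most $2C_1$ times each. We obtain $R_2>R_1$, independent of $R_3$, such that all $E_i$ lie in $\D_{R_2}$. We require $R_3>R_2$. Let $\Gamma'$ be the part of $\beta$ from its last point on $\partial\D_{R_2}$ onwards, and let $\Gamma=f(\Gamma')\subset A_{j-1}$. Then $(\Gamma,\Gamma')$ is a $c$-pair, where $c$ depends only on $R_2$. By \eqref{eq_G}, at the final point of $\Gamma$ we have
\begin{equation}\label{eq_final}
|L|\geq2\log R_3-3c.
\end{equation}

\smallskip\noindent\emph{Step 3: choice of scales.}
Let $M=77C_1$. Choose $x_1>\max\{2,c,x_0\}$, with $x_0$ from Lemma~\ref{lem_long}. By Lemma~\ref{lem_pieces}\ref{pa}, we can take $x_1$ so large that no piece contains two points outside $K$, one with $|L|\leq c$ and one with $|L|\geq x_1$.

Given $x_k$, choose $s_k\geq x_k$ with the following property.
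\begin{itemize}
\item[$(\star)$] Let $E_0$ be a piece disjoint from $K$ with $\|E_0\|\geq s_k$. If a lift $E$ of $E_0$ under some $f^i$, $i\geq0$, is disjoint from $K$ and contains a point with $|L|\leq2x_k$, then $\|E\|\leq1$.
\end{itemize}
This is possible by Lemma~\ref{lem_pieces}\ref{pc}, since $E_0$ contains a point with $|L|\geq s_k/2$, while $E$ meets the fixed annulus $\{R_1\leq|z|\leq e^{2x_k}\}$. Put $x_{k+1}=2^{k+1}s_k$.

Finally, by \eqref{eq_final} and Lemma~\ref{lem_pieces}\ref{pa}, we can choose $R_3$ so large that the final point of $\Gamma$ satisfies $|L|>2x_M$ and lies in no piece that meets $\overline\D_{\exp(2x_M)}$.

\smallskip\noindent\emph{Step 4: charging the flights.}
Let $j$ be good and $1\leq k\leq M$. Let $\Gamma_k$ be the subarc of $\Gamma$ that ends at the first point with $|L|=2x_k$ and starts at the last earlier point with $|L|=x_k$. Suppose that $E\in\mathcal P_{j-1}$ meets $\Gamma_k$. By Step 3, $E$ contains neither endpoint of $\Gamma$. Hence $E\subset\Gamma$, and $E$ belongs to a flight. We charge this flight the amount
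\[\min\{1,\|E\|/x_k\}\]
at scale $k$. These pieces cover $\Gamma_k$, and $\|\Gamma_k\|\geq x_k$. So the charges for given $j$ and $k$ add up to at least $1$, and the total charge is at least $Mn/2$.

Now fix a flight, and let $\sigma$ be the size of its first arc. We bound its total charge at scale $k$ in three ways.
\begin{itemize}
\item It is always at most $17$. Indeed, the first charge is at most $1$. By Lemma~\ref{lem_long}, the next arc of the flight has size at most $8x_k$, and after that the sizes decrease geometrically.
\item If $\sigma\geq s_k$, then the first charged arc has size at most $1$, by $(\star)$. The charge is at most $2/x_k\leq2^{1-k}$.
\item If $k\geq2$ and $\sigma<s_{k-1}$, then the charge is at most $2\sigma/x_k\leq2^{1-k}$.
\end{itemize}
At most one $k$ falls under neither of the last two cases. So each flight is charged at most $19$ over all scales. Therefore $Mn/2\leq19\cdot2C_1n$, contrary to the choice of $M$.
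\end{subproof}
This completes the proof of the proposition.
\end{proof}

For a ray tail $\gamma\colon[t_*,\infty)\to\E$, define
\begin{equation}\label{eq_tn}
t_n=\inf\{t:f^n(\gamma([t,\infty)))\subset Y\}.
\end{equation}
These numbers are finite and non-increasing, and $t_n=t_*$ for large $n$.

\begin{cor}[Ends of rays]\label{cor_tails}
There is $\nu_0$ such that, for every ray tail $\gamma$ in $\E$ and every $n\geq0$, the set $\gamma([t_*,t_n])$ is a point or can be cut into at most $\nu_0$ arcs that are $n$-pieces.
\end{cor}

\begin{proof}
Put $a_k=f^{k+1}(\gamma([t_{k+1},t_k]))$. We claim that, if $t_{k+1}<t_k$, then $\theta^{-1}(a_k)$ is a subarc of a hair and lies in $Q'$.

Let $w=\theta^{-1}(f^k(\gamma(t_k)))\in X_0$. On $[t_{k+1},\infty)$, the curve $\theta^{-1}\circ f^{k+1}\circ\gamma$ is injective, lies in $X_0$ and tends to infinity. So it is increasing along a hair, and $\theta^{-1}(a_k)=g([w',w])$ for some $w'<w$. If $w\notin\overline Q$, then the points of $[w',w]$ near $w$ belong to $X_0$. Since $f$ is injective near $\theta(w)$, their images under $\theta$ are the points $f^k(\gamma(t))$ with $t$ slightly less than $t_k$. This contradicts the definition of $t_k$. Hence $g(w)\in g(\overline Q)\subset Q'$, and the claim follows.

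By uniform continuity of $\theta\circ\psi^{-1}$ on $\psi(\overline{Q'})$, there is a constant $C$ such that each non-degenerate $a_k$ consists of at most $C$ small arcs in $K$. Choose $m\geq n$ with $t_m=t_*$. The sets
\[A_j=f^{m-j+1}(\gamma([t_m,t_{m-j}])),\qquad0\leq j\leq m-n,\]
satisfy the hypotheses of Proposition~\ref{prop_count}, the added part of $A_j$ being $a_{m-j}$. So $f^{n+1}(\gamma([t_*,t_n]))$ consists of at most $\nu_0$ pieces. Lifting them to $\gamma$ proves the corollary.
\end{proof}

\begin{cor}[Landing]\label{cor_land}
Every dynamic ray in $\E$ lands.
\end{cor}

\begin{proof}
Define $t_n\geq0$ for the ray $\gamma$ by \eqref{eq_tn}. Suppose first that all $t_n$ are positive. By Corollary~\ref{cor_tails} and Lemma~\ref{lem_pieces}, $\gamma((0,t_n])$ is bounded and has spherical diameter at most $\nu_0\epsilon_n$. So $\gamma$ lands.

If $t_n=0$ for some $n$, then $f^n\circ\gamma$ is monotone on a hair of $Y$, and converges as $t\to0$. For small $s$, all arcs $\gamma([t,s])$ are then pieces, so $\gamma((0,s])$ is bounded. By \ref{F4}, $\gamma$ lands.
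\end{proof}

\section{The semiconjugacy}\label{sec_semi}

Suppose that $f$ shrinks regular ray arcs. Then \ref{standing} holds with $\E$ the union of the generic classes.

\begin{discussion}[Definition on generic hairs]
Let $z\in\mathcal D$, and choose $n$ with $z\in X_n$. There is a continuous map $\phi_0$ on $[z,\infty)$ such that
\begin{equation}\label{eq_phi0}
f^n\circ\phi_0=\theta\circ g^n,\qquad\phi_0=\theta\text{ on }[r_0(z),\infty).
\end{equation}
It exists by Lemma~\ref{lem_pieces}\ref{pd}, and is unique because $\E$ contains no critical points of iterates. By uniqueness, these maps fit together to a map $\phi_0\colon\mathcal D\to\E$ with $f\circ\phi_0=\phi_0\circ g$.

The curve $\phi_0|_{[z,\infty)}$ is a ray tail. For every $k\geq0$, its parameter $t_k$ corresponds to $r_k(z)$. Indeed, $f^k$ maps $\phi_0([r_k(z),\infty))$ into $Y$. If $r_k(z)\neq z$, then the image is a whole hair of $Y$, which cannot be extended injectively in $Y$. So Corollary~\ref{cor_tails} gives
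\begin{equation}\label{eq_cauchy}
\diam^\#\phi_0([z,r_k(z)])\leq\nu_0\epsilon_k\qquad(z\in\mathcal D,\ k\geq0).
\end{equation}
It also shows that $\phi_0(z)$ is joined to $\theta(r_0(z))$ by at most $\nu_0$ pieces. Since $r_0$ is continuous and $r_0(z)\to\infty$ as $z\to\infty$, Lemma~\ref{lem_pieces}\ref{pa} implies that
\begin{equation}\label{eq_proper}
\phi_0\text{ is bounded on bounded sets, and }\phi_0(z)\to\infty\text{ as }z\to\infty.
\end{equation}
\end{discussion}

\begin{lemma}[One-sided limits]\label{lem_limits}
If $z_k\in\mathcal D$ and $(z_k,\ast_k)\to(z,\ast)$ in $J(g)_\pm$, then $\phi_0(z_k)$ converges in $\C$.
\end{lemma}

\begin{proof}
Assume that $\ast=+$; the other case is symmetric. For each $n$ we have $r_n(z_k)\in\mathcal D$ and $(r_n(z_k),\ast_k)\to(r_n(z),+)$. By \eqref{eq_cauchy} and \eqref{eq_proper}, it therefore suffices to treat the case where $z$ and all $z_k$ lie in a fixed set $X_n$.

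Write $\psi(z_k)=(\tau_k,y_k)$ and $\psi(z)=(\tau_\infty,y_\infty)$. The map $u=\theta\circ g^n\circ\psi^{-1}$ is a local homeomorphism near each point of $B$. Define
\[\ell_k(t)=\phi_0\bigl(\psi^{-1}(\max\{t,\tau_k\},y_k)\bigr),\qquad t\in\R.\]
These curves are locally uniformly bounded, and $f^n\circ\ell_k$ converges locally uniformly by \eqref{eq_phi0}. By \ref{F4}, they are locally equicontinuous. Any subsequential limit $\ell$ is constant for $t\leq\tau_\infty$, satisfies $f^n(\ell(t))=u(t,y_\infty)$ for $t\geq\tau_\infty$, and equals $\theta(\psi^{-1}(t,y_\infty))$ for $t>\tau(r_0(z))$. As $\phi_0(z_k)=\ell_k(-1)$, it remains to show that any two such limits $\ell,\ell'$ coincide.

If they do not, then there is a least $s>\tau_\infty$ such that $\ell=\ell'$ on $[s,\infty)$. In a conformal coordinate $\xi$ centred at $c=\ell(s)$, we have $f^n=f^n(c)+\xi^q$. Minimality of $s$ forces $q\geq2$. So the hair of $z$ is not generic, and $y_k>y_\infty$ for large $k$.

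Take a small square $W$ centred at $(s,y_\infty)$ on which $u$ is injective. On the closed upper half of $W$, the root $(u-f^n(c))^{1/q}$ has exactly $q$ continuous branches, and any two of them agree only at the centre. On a fixed small interval about $s$, the curves $\ell_k$ that approximate $\ell$ or $\ell'$ lie in the domain of $\xi$. There, each $\xi\circ\ell_k$ is given by one of the branches along the line $y=y_k$. Hence $\xi\circ\ell$ and $\xi\circ\ell'$ are each given by a branch along $y=y_\infty$. These branches agree to the right of $s$, so they are equal. Thus $\ell=\ell'$ near $s$, a contradiction.
\end{proof}

For the converse direction of Theorem~\ref{thm_main} we prove slightly more than is stated there. Here we make no shrinking assumption.

\begin{prop}[Necessity]\label{prop_nec}
If $f\in\CB$ has a canonical semiconjugacy $\phi$, then $\phi^{-1}(I(f))=I(g)\times\{-,+\}$, and the family of regular ray arcs satisfies \eqref{eq_shrink} for every bounded set $U$.
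\end{prop}

\begin{proof}
Bounded sequences in $J(g)_\pm$ have convergent subsequences. So $\phi(z_k,\ast_k)\to\infty$ if and only if $z_k\to\infty$, which proves the first statement.

Let $\alpha$ be a regular ray arc, and choose $(z,\ast)$ with $\phi(z,\ast)\in\alpha$. Take $R$ so large that $J_R(g)\subset X_0$ and $\phi=\theta$ on $J_R(g)$. For large $m$, the set $J_R(g)$ contains both $g^m(z)$ and the arc $\theta^{-1}(f^m(\alpha))$, and this arc passes through $g^m(z)$. Let $I$ be its preimage under $g^m$ on the hair of $z$. Then $\alpha$ and $\phi(I\times\{\ast\})$ are lifts of $f^m(\alpha)$ with a common point. As $\alpha$ is regular, they are equal.

If $f^n(\alpha)\subset U$, then $g^n(I)$ lies in a bounded set depending only on $U$. By \eqref{eq_half}, $\|I\|\leq C_U2^{-n}$. Now take such arcs $I_k\times\{\ast_k\}$ with $n_k\to\infty$, and any points $z_k,z_k'\in I_k$. Along a subsequence, either $z_k$ and $z_k'$ both tend to infinity, or $(z_k,\ast_k)$ and $(z_k',\ast_k)$ converge to the same point. In both cases the spherical distance between their images under $\phi$ tends to $0$. This proves \eqref{eq_shrink}.
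\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Necessity follows from Proposition~\ref{prop_nec}. Suppose that $f$ shrinks regular ray arcs.

\emph{Existence.} By Lemma~\ref{lem_limits}, applied also to interlaced sequences, $(z,\ast)\mapsto\phi_0(z)$ has a limit along $\mathcal D\times\{-,+\}$ at every point of $J(g)_\pm$. By Lemma~\ref{lem_dense}, it therefore extends to a continuous map $\phi\colon J(g)_\pm\to J(f)$. The functional equation and \eqref{eq_proper} pass to the extension. If $z\in X_0$ and $(z_k,\ast_k)\to(z,\ast)$ with $z_k\in\mathcal D$, then $(r_0(z_k),\ast_k)\to(z,\ast)$ as well. Hence $\phi(z,\ast)=\theta(z)$.

The image of $\phi$ is closed, since $\phi$ tends to infinity with $z$ and bounded sequences have convergent subsequences. Choose $w\in\mathcal D\cap X_0$ such that $\theta(w)$ is not the exceptional point of $f$, and let $f^n(a)=\theta(w)$. By Lemma~\ref{lem_pieces}\ref{pd}, the curve $\theta([w,\infty))$ has a lift under $f^n$ starting at $a$. This lift is a ray tail, so it ends in $\theta(H\cap X_0)$ for some generic hair $H$. By uniqueness in \eqref{eq_phi0}, $a$ is the image under $\phi_0$ of the point of $H\cap g^{-n}(w)$. Such points $a$ are dense in $J(f)$, so $\phi$ is surjective. Thus $\phi$ is a canonical semiconjugacy.

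\emph{Uniqueness.} Let $z\in\mathcal D$. On $[z,\infty)\times\{\ast\}$, any canonical semiconjugacy is a lift of $\theta\circ g^n$ under $f^n$ for large $n$, and agrees with $\theta$ near infinity. So it equals $\phi_0$ there, and Lemma~\ref{lem_dense} applies.

\emph{Images of hairs.} The statement on escaping sets is part of Proposition~\ref{prop_nec}. Let $H$ be a hair with endpoint $e$. If $z\in H$ escapes, then $z\in X_n$ for large $n$, and $f^n\circ\phi=\theta\circ g^n$ on $[z,\infty)\times\{\ast\}$. So $\phi$ is injective on the escaping part of $H\times\{\ast\}$, and maps $[z,\infty)\times\{\ast\}$ to a ray tail whenever $z\neq e$. If $e$ does not escape, then neither does $\phi(e,\ast)$. Hence $\phi$ is injective on $H\times\{\ast\}$.

Suppose that the curve $\phi((H\setminus\{e\})\times\{\ast\})$ is not maximal. Then some ray tail extends it beyond $\phi(e,\ast)$, and $e$ escapes. A large iterate $f^n$ maps this tail to an injective curve in $Y$ that properly contains the hair $\theta(g^n(H))$, which is impossible. So the curve is a dynamic ray, landing at $\phi(e,\ast)$.

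\emph{Landing of all rays.} If $f$ shrinks all ray arcs, apply Corollary~\ref{cor_land} with $\E$ the class of the given ray.
\end{proof}

\section{Maps with controlled singular values}\label{sec_controlled}

Let $V\subsetneq\C$ be simply connected, and suppose that $V$ is mapped properly and holomorphically onto a disc $\Delta$, with degree at most $N$. For $0<t<1$, each component $W$ of the preimage of $t\Delta$ has hyperbolic diameter in $V$ bounded in terms of $N$ and $t$, and the bound tends to $0$ with $t$; see \cite{ST} or \cite[Lemma 2.2]{RvS}. The hyperbolic density of $V$ is at least $1/(2\dist(z,\partial V))$. Hence
\begin{equation}\label{eq_koebe}
|z'-z|\leq\kappa(N,t)\dist(z,\partial V)\qquad(z,z'\in W),
\end{equation}
where $\kappa(N,t)\to0$ as $t\to0$. In particular,
\begin{equation}\label{eq_ratio}
|z'-p|\leq(1+\kappa(N,t))\,|z-p|\qquad(z,z'\in W,\ p\notin V).
\end{equation}
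Components of the preimage of a disc under an entire function are simply connected, so these estimates apply to iterates of $f$. The next lemma is a uniform version of a result of Bergweiler and Morosawa \cite{BM}.

\begin{lemma}[Bounded degree implies shrinking]\label{lem_BM}
Let $Z\subset\C$ be a forward invariant set with at least two points, let $N\in\N$ and let $\epsilon>0$. Then the following holds for all large $n$. Let $\Delta$ be any disc centred on $J(f)$ and disjoint from $Z$. Let $V$ be a component of $f^{-n}(\Delta)$ that is mapped properly with degree at most $N$. Then every component of $V\cap f^{-n}(\frac12\Delta)$ has spherical diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are such components $W_k\subset V_k$, with $n_k\to\infty$ and $\diam^\#W_k\geq\epsilon$. They meet a fixed disc, so they are uniformly bounded, by \eqref{eq_ratio} with $p\in Z$. Choose $z_k\in W_k\cap J(f)$. By \eqref{eq_koebe}, $\dist(z_k,\partial V_k)$ is bounded below. So infinitely many iterates omit $Z$ on some disc about a limit point of $(z_k)$. This contradicts \ref{F2}.
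\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_controlled}]
If $f$ is semihyperbolic and $a\in J(f)$, apply Lemma~\ref{lem_BM} to a small disc about $a$, with $Z$ a union of two periodic cycles not containing $a$.

Now assume the second hypothesis. The first step follows the proof of Ma\~n\'e's theorem by Shishikura and Tan \cite{ST}, as adapted to transcendental maps in \cite{RvS}.

\smallskip\noindent\emph{Step 1: shrinking away from finitely many parabolic cycles.}
Cover the compact set $S_J=S(f)\cap J(f)$ by discs $D_1,\dots,D_q$ as in the definition of controlled values, with a common degree bound $d_0\geq1$. Put $N=d_0^{\,q}$. Cover $\overline\D_1$ by $N_1$ discs of radius $1/4$ centred in $\overline\D_1$, and put $\mu=(1+\kappa(N,\frac12))^{NN_1}$. Choose $\eta>0$ such that each disc $D(v,(2\mu+1)\eta)$, $v\in S_J$, lies in some $D_i$.

The singular values at distance at least $\eta$ from $S_J$ form a compact subset of $F(f)$. It meets finitely many Fatou components. By hypothesis and \ref{F1}, each of these is eventually mapped into an attracting basin, a parabolic basin or a Siegel disc. So the closure $Z_0$ of the forward orbit of this set is compact, and $\Pi=Z_0\cap J(f)$ is a finite union of parabolic cycles.

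Fix $a\in J(f)\setminus\Pi$. Add to $Z_0$ finitely many repelling cycles that avoid $a$, so that the resulting compact forward invariant set $Z$ has at least two points and $\dist(v,Z)<\eta$ for all $v\in S_J$.

\begin{Claim}
If $\Delta$ is a disc with $2\Delta\cap Z=\emptyset$, then every component of $f^{-n}(\Delta)$ is mapped properly onto $\Delta$ with degree at most $N$.
\end{Claim}

\begin{subproof}
We use induction on $n$, the case $n=0$ being trivial. Let $V_n$ be a component. For $m<n$, let $V_m$ be the component of $f^{-m}(\Delta)$ that contains $f^{n-m}(V_n)$. Cover $\Delta$ by $N_1$ discs $\frac12\Delta_l$ with $2\Delta_l\subset2\Delta$. By the inductive hypothesis for $\Delta$, the domain $V_m$ is covered by at most $NN_1$ components of the sets $f^{-m}(\frac12\Delta_l)$. By the inductive hypothesis for the $\Delta_l$ and \eqref{eq_ratio},
\[|z'-p|\leq\mu|z-p|\qquad(z,z'\in V_m,\ p\in Z).\]
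Suppose that $V_m$ contains a singular value $s$. Since $s\notin Z$, there are $v\in S_J$ and $p\in Z$ with $|s-v|<\eta$ and $|p-v|<\eta$. So $V_m\subset D(v,(2\mu+1)\eta)\subset D_{i(m)}$ for some index $i(m)$, and $f\colon V_{m+1}\to V_m$ is proper of degree at most $d_0$. If $V_m$ contains no singular value, then this map is conformal.

Suppose that branching occurs at two times $m<m'<n$ with $i(m)=i(m')=i$. Then $V_{m+1}$ meets the orbit of a point of $S(f)\cap V_{m'}\subset S(f)\cap D_i$. So $f$ is univalent on the component of $f^{-1}(D_i)$ containing $V_{m+1}$, a contradiction. Hence branching occurs at most $q$ times.
\end{subproof}

By the claim and Lemma~\ref{lem_BM}, $f$ shrinks all ray arcs at $a$.

\smallskip\noindent\emph{Step 2: one pullback.}
We show that, uniformly over all ray arcs $\alpha$,
\begin{equation}\label{eq_one}
\diam_d\alpha\to0\quad\text{as}\quad\diam_df(\alpha)\to0.
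\end{equation}
By \eqref{eq_halfd}, we may assume that $f(\alpha)$ contains a point $w$ of the compact set $J(f)\cap\overline\D_{e^2R_0}$. There is $r>0$, independent of $w$, such that all components of $f^{-1}(D(w,r))$ are mapped properly with degree at most $d_0$. All these components omit a common point, so the distance from $z$ to their boundary is $O(1+|z|)$. Now \eqref{eq_one} follows from \eqref{eq_koebe}.

\smallskip\noindent\emph{Step 3: shrinking at $\Pi$.}
Let $U_1$ be a union of small disjoint discs about the points of $\Pi$, on which the branch $\chi$ of $f^{-1}$ preserving $\Pi$ is defined. Put $U_2=\chi(U_1)$. There is $\rho'>0$ such that, with the supremum taken over ray arcs,
\[\epsilon_n':=\sup\{\diam^\#\alpha:f^n(\alpha)\cap U_2=\emptyset,\ \diam_df^n(\alpha)\leq\rho'\}\longrightarrow0.\]
Indeed, fix one set $Z$ as in Step 1. For small $\rho'$, each ray arc near infinity of $d$-diameter at most $\rho'$ lies in a disc $\frac12\Delta$ centred on $J(f)$ with $2\Delta\cap Z=\emptyset$. For these arcs, the claim and Lemma~\ref{lem_BM} apply. The rest of $J(f)\setminus U_2$ is compact, and there we use Step 1 and a finite cover.

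By the flower theorem \cite[\S10]{Milnor}, the iterates $\chi^k$ are defined on $J(f)\cap U$ and approach $\Pi$ uniformly there, for a small neighbourhood $U$ of $\Pi$. By \eqref{eq_one}, we can shrink $U$ so that all sets $\chi^k(J(f)\cap U)$ lie in $U_1$, and every lift under $f$ of a ray arc in one of them has $d$-diameter at most $\rho'$.

Let $\alpha$ be a ray arc with $f^n(\alpha)\subset U$. Let $k\leq n$ be maximal with $f^{n-k}(\alpha)=\chi^k(f^n(\alpha))$. If $k<n$, then $f^{n-k-1}(\alpha)$ is disjoint from $U_2$, and so $\diam^\#\alpha\leq\epsilon'_{n-k-1}$. This tends to $0$ if $n-k\to\infty$. If instead $n\to\infty$ with $n-k$ bounded, then $\diam_df^{n-k}(\alpha)\to0$, and $\diam_d\alpha\to0$ by \eqref{eq_one}. Thus \eqref{eq_shrink} holds for $U$.
\end{proof}

\begin{observation}[Isolated singular values]\label{obs_sps}
Suppose that $f$ has bounded criticality on $J(f)$, and that $v\in J(f)$ is an isolated point of $S(f)$. For a small disc $D$ about $v$, the components of $f^{-1}(D)$ are mapped properly with bounded degree, and each contains exactly one preimage of $v$. If $v\notin\overline{\{f^n(v):n\geq1\}}$, then for small $D$ no component meets the orbit of $v$. If $v$ is periodic, then only the component containing its periodic preimage does, and this preimage is not critical because $v\in J(f)$. In both cases $v$ is controlled.

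If $f\in\CB$ is strongly postcritically separated, then every singular value in $J(f)$ is isolated in $S(f)$, and either escapes or has a finite orbit. So it is controlled. Since $P(f)\cap F(f)$ is compact, no singular value lies in a wandering domain. Hence Theorem~\ref{thm_controlled} contains \cite[Theorem 1.4 and Corollary 1.5]{PS}.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm_first}]
We have $f\in\CB$ by \cite{BJR,PSCB}. All singular values lie in $J(f)$ by \ref{F1}, and they are controlled by Observation~\ref{obs_sps}. So Theorem~\ref{thm_controlled} applies.
\end{proof}

\section{Two examples}\label{sec_examples}

\begin{proof}[Proof of Theorem~\ref{thm_examples}(a)]
The function $f(z)=2+\sinh(z)/z$ is even and of order one. On the imaginary axis it takes values in $[1,3]$ and tends to $2$. All its critical points lie on this axis, since $\sin(w)/w$ is in the Laguerre--P\'olya class. In the right half-plane, $f(z)-2=e^z(1-e^{-2z})/(2z)$ has a continuous argument with
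\begin{equation}\label{eq_arg}
|\arg(f(z)-2)-\im z|<\pi.
\end{equation}
An asymptotic path for a finite value other than $2$ would eventually avoid the imaginary axis. By \eqref{eq_arg} it would have bounded imaginary part, and so $f$ would tend to infinity on it. Hence $S(f)\subset[1,3]$ and $f\in\CB$.

For real $x$ we have $f(x)\geq3+x^2/6\geq x+3/2$. So $Z=[1,\infty)$ is forward invariant and escapes uniformly. All inverse branches of all iterates exist on discs disjoint from $Z$. By Lemma~\ref{lem_BM} with $N=1$, $f$ shrinks all ray arcs at each point of $J(f)\setminus Z$.

Fix $x\in Z$, and let $\alpha$ be a ray arc with $\beta=f(\alpha)\subset D(x,1/2)$. Then $\beta$ is real or disjoint from $\R$. To see this, suppose that $\beta$ meets the ray tail $[1/4,\infty)$. A large iterate maps both sets into the same hair of $Y$, and is locally injective at all positive real points. So $\beta\cap\R$ is open, as well as closed, in $\beta$.

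Next, $\im z$ varies by at most $7\pi$ on $\alpha$. If $\beta$ is disjoint from $\R$, then $\alpha$ avoids $i\R$, and \eqref{eq_arg} gives the bound $3\pi$. If $\beta$ is real, then \eqref{eq_arg} gives the bound $2\pi$ on each component of $\alpha\setminus i\R$. No such component has both ends on $i\R$, by the maximum principle for $\im f$. So there are at most two components, and $\alpha\cap i\R$ is connected. This last set has length at most $3\pi$, since it contains at most one zero of $f-2$.

Moreover $\sinh|\re z|\leq(x+3)|z|$ on $\alpha$. So there is $R$, depending only on $x$, such that either $\alpha\subset\D_R$, or $\alpha\subset\frac12\Delta$ for a disc $\Delta$ centred on $\alpha$ and disjoint from $Z$. Pullbacks of arcs of the second kind shrink uniformly, by Lemma~\ref{lem_BM}. If $\beta$ lies in a sufficiently small neighbourhood of $x$, then arcs of the first kind lie arbitrarily close to one of the finitely many points of $f^{-1}(x)\cap\overline\D_R$.

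Hence $f$ shrinks all ray arcs at $x$, provided that it does so at each of these points. Each of them lies outside $Z$ or in $[1,x-3/2]$. By induction on $\lfloor x\rfloor$, $f$ shrinks all ray arcs, and Theorem~\ref{thm_main} applies.
\end{proof}

In the second example, critical points of very high degree imitate an asymptotic value. This idea appears in \cite{BFR}.

\begin{proof}[Proof of Theorem~\ref{thm_examples}(b)]
Let $\mathcal S$ be the Cantor space of all sets $\Sigma$ of positive integers with $1\in\Sigma$. For $\Sigma\in\mathcal S$, let
\[\Theta_\Sigma\colon\C\setminus(-\infty,0]\longrightarrow\C\setminus\{x\pm i\pi k:x\leq0,\ k\in\Sigma\}\]
be the conformal isomorphism with $\Theta_\Sigma(1)=0$ and $\Theta_\Sigma'(1)>0$. It maps the upper half-plane onto a comb domain. By reflection, $h_\Sigma=\exp\Theta_\Sigma$ extends to a real entire function; see \cite[\S2]{EY}. Its zeros correspond to the channels between the slits, and its other critical points to the tips of the slits. So its critical values lie in $\{0,\pm1\}$, and $|h_\Sigma|\leq1$ on the negative axis. Since $\im\Theta_\Sigma>0$ in the upper half-plane, the Herglotz representation gives
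\[h_\Sigma(z)=Aze^{bz}\prod_j(1+z/x_j),\qquad A>0,\quad b\geq0,\quad x_j>0,\quad\sum_j1/x_j<\infty.\]
Thus $h_\Sigma$ has order at most one and non-negative Taylor coefficients. In particular, $|h_\Sigma(z)|\leq h_\Sigma(|z|)$, and $h_\Sigma(x)\geq x$ for $x\geq1$. By Carath\'eodory's kernel theorem and Vitali's theorem, $h_\Sigma$ depends continuously on $\Sigma$, locally uniformly on $\C$.

If $\Sigma$ is finite, then the product is finite, and $b>0$ because $\im\Theta_\Sigma$ is unbounded. If $\Sigma$ is infinite, then $h_\Sigma$ has no finite asymptotic value. Indeed, after reflecting and perturbing, an asymptotic path may be taken in the open upper half-plane. On this path $\re\Theta_\Sigma$ is bounded above. For $k\in\Sigma$ and $c>0$, the set $\{\re w<c,\ 0<\im w<\pi k\}$ is cut off from the prime end $+\infty$ by a crosscut, so its preimage is bounded. Hence $\im\Theta_\Sigma\to\infty$ along the path, which forces the asymptotic value to be $0$. But then $\re\Theta_\Sigma<0$ eventually, and the image of the path is trapped between two slits, a contradiction.

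Put $f_\Sigma=h_\Sigma+2$. In all cases $f_\Sigma$ is transcendental, $S(f_\Sigma)\subset\{1,2,3\}$, and $f_\Sigma(x)\geq x+2$ on $[1,\infty)$. So $f_\Sigma\in\CB$ and $[1,\infty)\subset I(f_\Sigma)\subset J(f_\Sigma)$.

Let $O_n$ be the set of those $\Sigma\in\mathcal S$ for which there are $m\geq n$ and an arc $\alpha$ such that
\begin{itemize}
\item $\alpha$ meets both $D(2,1)$ and $\C\setminus\overline{D(2,2)}$;
\item $f_\Sigma^m$ maps $\alpha$ homeomorphically onto an interval in $(-\infty,0)$;
\item $f_\Sigma^{m+1}$ has no critical point on $\alpha$.
\end{itemize}
Such an arc is a regular ray arc, and $f_\Sigma^{m+1}(\alpha)\subset[1,3]$. Since $f_\Sigma^m$ is univalent near $\alpha$, the set $O_n$ is open.

It also contains every finite $\Sigma$. Indeed, choose $w<0$, other than the exceptional point, such that $(-\infty,w]$ contains no critical point of $f_\Sigma$. By \ref{F2}, $w\in f_\Sigma^m(D(2,1))$ for some $m\geq n$. The maximal lift of $(-\infty,w]$ from a preimage of $w$ in $D(2,1)$ is unbounded, by \ref{F3}. It contains no critical point of $f_\Sigma^m$, since all critical values of this map are positive. An initial segment of the lift is the required arc.

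The finite sets form a countable dense subset of $\mathcal S$. By Baire's theorem, some infinite $\Sigma$ belongs to every $O_n$. The map $f_\Sigma$ has no finite asymptotic values, and its regular ray arcs violate \eqref{eq_shrink} for $U=\D_4$. By Proposition~\ref{prop_nec}, it has no canonical semiconjugacy.
\end{proof}

\end{document}
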